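\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Yl}{Y^{\mathrm{lin}}}

\begin{document}

\title{Uniform BV estimates and inviscid limit for the non-resistive
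magnetohydrodynamics system with ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three dimensional incompressible non-resistive
magnetohydrodynamics (MHD) equations with the no-slip boundary condition and a
uniform initial magnetic field normal to the wall. The initial velocity may
slip along the wall and may contain vortex sheets. It has bounded variation in
the normal variable and finitely many tangential derivatives, and it may be
large, provided that its jumps are small compared with the Alfv\'en speed. We
prove that the solutions exist on a time interval independent of the viscosity
$\e$, satisfy uniform BV estimates, and converge in $L^1$ at the optimal rate
$\sqrt\e$ to a solution of the ideal MHD equations, which is in general
discontinuous. Thus a transverse field removes a strong boundary layer that is
actually present: the layer leaves the wall as an Alfv\'en wave. No
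analyticity, monotonicity or compatibility condition is needed.
\end{abstract}

\section{Introduction}

The non-resistive magnetohydrodynamics (MHD) equations describe a viscous fluid
which conducts so well that the magnetic field lines move with it. We consider
the incompressible system
\begin{equation}\label{mhd}
\begin{cases}
\p_tu^\e+u^\e\cdot\nabla u^\e-\e\Delta u^\e+\nabla q^\e=B^\e\cdot\nabla B^\e,\\
\p_tB^\e+u^\e\cdot\nabla B^\e=B^\e\cdot\nabla u^\e,\qquad \dv u^\e=\dv B^\e=0
\end{cases}
\end{equation}
in $\Omega=\T^2\times(0,\infty)$, where $\T=\R/2\pi\mathbb Z$. Here $u^\e$ is the
velocity, $B^\e$ the magnetic field, $q^\e$ the total pressure and $\e\in(0,1]$
the viscosity. Points are written $x=(x',y)$, and all unknowns are periodic in
$x'$. The boundary and initial conditions are
\begin{equation}\label{bc}
u^\e|_{y=0}=0,\qquad (u^\e,B^\e)|_{t=0}=(u_0,e_3).
\end{equation}
No boundary condition is imposed on $B^\e$. The ideal MHD system is
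\eqref{mhd} with $\e=0$.

We first recall some related work. Without a magnetic field, the no-slip
condition creates a boundary layer with vorticity of size $\e^{-1/2}$. The
inviscid limit has been justified for analytic data \cite{SC}, including
analytic data that slip at the wall \cite{ACS}, for vorticity supported away
from the wall \cite{Ma}, and for Gevrey perturbations of concave shear layers
\cite{GMM}. In Sobolev spaces the layer can be unstable \cite{Gr,GN}. Uniform
conormal estimates hold for the Navier condition \cite{MR}, where the layer is
weak. In two dimensional resistive MHD, a tangential field stabilizes the
Prandtl layer \cite{LXY1}.

A transverse field acts differently. Liu, Xie and Yang \cite{LXY2} for
incompressible fluids, and Cui, Li and Xie \cite{CLX1} for compressible ones,
proved uniform conormal estimates for the non-resistive system with the no-slip
condition. They concluded that the field prevents the strong layer. Resistivity
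was added in \cite{CLX2}, and viscoelastic fluids are treated in \cite{GWX}. A
transverse field also stabilizes contact discontinuities \cite{WX}, across which
the velocity is continuous.

In these results on the inviscid limit the data vanish on the wall, satisfy
further compatibility conditions, and have normal derivatives bounded uniformly
in $\e$. They show that no layer forms when there is none to begin with. They do
not cover the situation of Prandtl's theory, in which the outer flow slips along
the wall. Large vorticity is then unavoidable, and the question is whether the
field can dispose of it in spite of shear instabilities, which act on the time
scale $\sqrt\e$. The purpose of this paper is to show that it can, as long as
the slip does not exceed a fixed fraction of the Alfv\'en speed. To our
knowledge no such result was known for data of finite regularity.

To state the results, let $\hat f(k,y)$, $k\in\mathbb Z^2$, be the Fourier
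coefficients in $x'$, \emph{extended by zero to $y<0$}. With
$\langle k\rangle=1+|k|$, set
\[
\|f\|_m=\sum_k\langle k\rangle^m\Big(\|\hat f(k)\|_{L^1}+|\p_y\hat f(k)|(\R)\Big),
\qquad
\mathcal J_\delta(f)=\sum_k\sup_{|J|\le\delta}|\p_y\hat f(k)|(J),
\]
where $|\p_y\hat f(k)|$ is the total variation measure and $J$ runs over
intervals. A slip at the wall counts as a jump. We assume that $u_0$ is
divergence free, tangent to the wall, and satisfies
\begin{equation}\label{data}
\|u_0\|_m\le M,\qquad \mathcal J_\delta(u_0)\le c_0 .
\end{equation}
A \emph{strong solution} is a solution with
$(u,B-e_3)\in L^\infty_t(L^2\cap L^\infty)$, $u\in L^2_tH^1_0$ and
$\nabla(u,B)\in L^1_tL^\infty$.

\begin{theorem}[Uniform regularity]\label{Th1}
There are absolute constants $c_0>0$ and $m_0\in\mathbb N$ with the following
property. Given an integer $m\ge m_0+2$ and $M,\delta>0$, there are
$T,\e_0,C>0$ such that for every $\e\le\e_0$ and every $u_0$ satisfying
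\eqref{data}, the problem \eqref{mhd}--\eqref{bc} has a unique strong solution
on $[0,T]$. Its flow map $\eta^\e$ satisfies $|\nabla\eta^\e-I|\le\frac12$, and
for $0<t\le T$ and $h>0$,
\begin{align}
\big\|(u^\e\circ\eta^\e,\;B^\e\circ\eta^\e-e_3)(t)\big\|_{m-m_0}&\le C,\label{bv}\\
\int_{t/2}^t\|u^\e(t')\|_{L^\infty(\{y<h\})}\,dt'&\le Ch.\label{wall}
\end{align}
In particular $(u^\e,B^\e-e_3)$ is bounded in $L^\infty(0,T;L^\infty\cap BV(\Omega))$.
\end{theorem}

\begin{theorem}[Inviscid limit]\label{Th2}
Let $u_0$ and $u_0^\e$ satisfy \eqref{data}, with constants as in Theorem
\ref{Th1}, and suppose that
$\beta_\e=\sum_k\|\hat u_0^\e(k)-\hat u_0(k)\|_{L^1}\to0$. There is a weak
solution $(u,B)$ of the ideal MHD system on $[0,T]$, which has data $(u_0,e_3)$,
depends only on $u_0$ and obeys \eqref{bv}--\eqref{wall}, such that the
solutions with data $u_0^\e$ satisfy
\begin{equation}\label{rate}
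\|(u^\e-u,B^\e-B)(t)\|_{L^1(\Omega)}\le C\Big(\beta_\e+\sqrt{t(\e+\beta_\e)}\Big).
\end{equation}
Suppose in addition that $u_0^\e=u_0$ and $\hat u_0(k)\in W^{1,1}(0,\infty)$ for
all $k$. Let $\eta=\lim\eta^\e$. Then the jump of $u(t)$ at the point
$\eta(t,x',t)$ of the surface $\eta(t,\{y=t\})$ is $u_0(x',0)+O(t^{7/8})$. If
$u_0|_{y=0}\not\equiv0$, then
\begin{equation}\label{lower}
\liminf_{\e\to0}\e^{-1/2}\|u^\e-u\|_{L^1((0,T)\times\Omega)}>0 .
\end{equation}
\end{theorem}

Let us comment on the hypotheses. As $\delta\to0$, $\mathcal J_\delta(u_0)$
tends to the sum over $k$ of the largest jump of $\hat u_0(k)$. So \eqref{data}
holds, for some $M$ and $\delta$, for every smooth and rapidly decaying $u_0$
with
\[
\sum_k|\hat u_0(k,0+)|<c_0 .
\]
For a field $be_3$, rescaling time replaces $c_0$ by $c_0b$. Since the estimates
are uniform over \eqref{data}, the data may also contain layers of any thickness
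and any profile of small variation, including profiles that are unstable for the
Euler equations. By \eqref{wall}, no strong layer remains at the wall for $t>0$,
and the limit satisfies the no-slip condition even if $u_0$ does not. The layer
travels into the fluid instead. The limit is then discontinuous, so the uniform
Lipschitz bounds and the $L^\infty$ convergence of \cite{CLX1,LXY2} are
impossible. The results are local in time and concern a uniform initial field.
We do not treat large jumps, nor the compressible system, in which a jump at the
wall also emits shocks or rarefaction waves.

We now describe the proof. In Lagrangian variables the ideal system is a one
dimensional wave equation along the field lines, and only waves moving in
opposite directions interact. This structure goes back to Bardos, Sulem and
Sulem \cite{BSS}. Its Lagrangian form is used for low regularity Sobolev
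solutions in the whole space by Giardi \cite{Gi}, who builds on work of Zhang.
We use it in $L^1$, in the spirit of the one dimensional BV theory \cite{BB}.
The operators that eliminate the pressure, a variant of Ukai's formula \cite{U},
are bounded in this setting.

The main difficulty is the viscous term. In Lagrangian variables it is
quasilinear, its coefficients jump across the layer in the limit, and maximal
regularity fails in $L^1$ by a logarithm. The failure occurs in two ranges of
time frequencies. As in \cite{DG}, the remedy is some Besov regularity. We
impose it only in these two ranges, because the interaction estimate needs the
plain $L^1$ norm between them. This gives uniform bounds for the tangential
frequencies $|k|\le\e^{-1/2}$. For larger $k$ the Alfv\'en waves are overdamped,
and the Cartesian displacement is no longer a suitable unknown. There we pull
the perturbation back by the flow, which removes the worst terms in the manner
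of Alinhac's good unknown \cite{Al}. The two steps are joined by correcting a
very accurate approximate solution, as in \cite{Gu}.

Section 2 contains the preliminaries and Section 3 the linear estimates. The
uniform estimates of normal derivatives are proved in Section 4, and the high
tangential frequencies are treated in Section 5. The theorems are proved in
Section 6. The symbols $\lesssim$ and $\approx$ refer to absolute constants,
while $C$ may depend on $m,M,\delta$. We write $\kappa=|k|$ and
$\nabla'=\nabla_{x'}$, and we often omit hats.

\section{Preliminaries}

\subsection{The Lagrangian formulation}
Write the flow map as $\eta=x+Y$, and let $F=I+\nabla Y$,
$A=\operatorname{adj}F$ and $\gamma=AA^T$. Then $u\circ\eta=Y_t$ and
$B\circ\eta=e_3+Y_y$. Put
\begin{gather*}
\Box=\p_t^2-\p_y^2,\quad P_0=\Box-\e\p_t\p_y^2,\quad P=\Box-\e\p_t\Delta,\quad
Q(f,g)=f_tg_t-f_yg_y,\\
\cR(Y)=\e\dv(\gamma\nabla Y_t)-\e Y_{tyy},\quad
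\cE(Y)=F^T\big(P_0Y-\cR(Y)\big),\quad G(Y)=\det F-1-\dv Y .
\end{gather*}
The problem \eqref{mhd}--\eqref{bc} asks that $\cE(Y)$ be a gradient and that
\begin{equation}\label{con}
\dv Y+G(Y)=0,\qquad Y|_{y=0}=0,\qquad (Y,Y_t)|_{t=0}=(0,u_0).
\end{equation}
Both $\cE$ and $G$ are polynomials. Every monomial of $G$, and of
$\gamma^{33}-1=|\p_1\eta\times\p_2\eta|^2-1$, contains a factor $\nabla'Y$. If
$\langle\cdot\rangle$ is the mean in $x'$, Piola's identity gives
\begin{equation}\label{piola}
DG(Y)\zeta=\dv\big((A-I)\zeta\big),\qquad
\langle G(Y)\rangle=\p_y\langle Y_3(A_{33}-1)\rangle .
\end{equation}

\subsection{Elimination of the pressure}
For $k\ne0$ we describe a vector $v=(v',v_3)$ by $(v_\parallel,v_\perp,v_3)$,
where $v_\parallel=ik\cdot v'/\kappa$ and $v_\perp=k^\perp\cdot v'/\kappa$. Then
$\dv v=\kappa v_\parallel+\p_yv_3$ and $\nabla q=(-\kappa q,0,\p_yq)$. Define
\begin{gather*}
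I_+h=\int_0^ye^{-\kappa(y-y')}h(y')\,dy',\qquad
I_-h=\int_y^\infty e^{-\kappa(y'-y)}h(y')\,dy',\\
\cV v=\big(\kappa I_-(v_\parallel+v_3)-v_\parallel,\ v_\perp\big),\quad
\cU\phi=\big(\kappa I_+\phi_1-\phi_1,\ \phi_2,\ \kappa I_+\phi_1\big),\quad
\cB h=(I_+h,0,I_+h).
\end{gather*}
For $k=0$ let $\cV v=v'$, $\cU\phi=(\phi,0)$ and $\cB h=e_3\int_0^yh$. The
operators $\kappa I_\pm$, $\cU$, $\cV$ are bounded on $L^1_y$, uniformly in $k$.
The following facts come from $(\kappa\pm\p_y)I_\pm=1$ and integration by parts.
\begin{itemize}
\item[(V1)] $\cV$ commutes with $\p_y$, and $\cV\cU=1$. For $k\neq0$ the first
component of $\cV v$ is $I_-(\p_yv_\parallel+\kappa v_3)$. Hence $\cV v=0$
exactly when $v$ is a gradient, and
$\|\nabla\cV v\|_{L^1_y}\lesssim\|\curl v\|_{L^1_y}$.
\item[(V2)] $\cU\phi$ is divergence free. If $\dv v=0$ and $v_3|_{y=0}=0$, then
$v=\cU\cV v$, and $\cV v=(v_3-v_\parallel,v_\perp)$ for $k\ne0$.
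\item[(V3)] $\dv\cB h=h$ and $\cB h|_{y=0}=0$. If $H_3|_{y=0}=0$, then
$\cB\dv H=\big(\kappa I_+(H_\parallel-H_3)+H_3\big)(1,0,1)$ for $k\neq0$, and
$\cB\dv H=H_3e_3$ for $k=0$.
\end{itemize}

\subsection{Function spaces}
Let $T\le\frac12$, and let $\tau$ run through $2T,T,T/2,\dots$. Fix a smooth
dyadic partition of unity $\psi_\tau(t)=\psi(t/\tau)$ with $\psi$ supported in
$[\frac12,2]$. For given $\tau$ and $k$ put
\[
\ell=\min(\tau,\sqrt{\e\tau}),\quad \lambda=\max(\tau,\sqrt{\e\tau}),\quad
a=\frac\tau\lambda,\quad d=d_k=\frac1\tau+\e\kappa^2,\quad
r=r_k=\max\Big(\ell,\frac1d\Big).
\]
For the moment $f,g,\mu$ are functions of $(t,y)$ supported in a time interval
of length $O(\tau)$, and $\|\cdot\|$ is the norm of $L^1_{t,y}$. Define
\begin{gather*}
\bD_kf=\big(\Box f,\ \e f_{tyy},\ \sqrt{\e d}\,f_{ty},\ df_t,\ \tau^{-1}f_y,\ \tau^{-2}f\big),\\
\|f\|_{W_k}=\|\bD_kf\|,\qquad W=W_0,\qquad
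\|f\|_{\loc}=\sup_{|J|=\lambda}\|\bD_0f\|_{L^1(\R\times J)} .
\end{gather*}
For $f\in W$ we clearly have
\begin{equation}\label{locsmall}
\|f\|_\loc\le\lambda\|f_y\|_W .
\end{equation}

\begin{lemma}\label{lem:base}
We have $\|f\|_{W_k}\approx\|(\Box f,\e f_{tyy},df_t)\|$, and
\begin{gather}
\|(f_t,f_y)\|_{L^\infty_tL^1_y}\lesssim\|f\|_W,\qquad
\|f\|_{L^\infty}+\|(f_t,f_y)\|_{L^\infty_yL^1_t}\lesssim a\|f\|_W,\label{emb}\\
\|Q(g,f)\|+\e\|g_yf_{ty}\|+\e\|g_{yy}f_t\|\lesssim a\|g\|_W\|f\|_W,\qquad
\sqrt{\e d}\,\|g_yf_t\|\lesssim\|g\|_W\|f\|_{W_k},\label{null}\\
\|gf\|_W+\e\|\p_y^2(gf_t)\|+\sqrt{\e/\tau}\,\|\p_y(gf_t)\|+\tau^{-1}\|gf_t\|
\lesssim a\|g\|_W\|f\|_W .\label{alg}
\end{gather}
In any multilinear estimate obtained by combining these, all factors but one may
be measured in $\|\cdot\|_\loc$. If all are, the result is bounded uniformly on
the strips $\R\times J$, $|J|=\lambda$. Finally, $\kappa I_+$ is uniformly
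bounded on the functions in $W_k$, or in $W$, that vanish at $y=0$.
\end{lemma}

\begin{proof}
Let $L_\pm=\p_t\pm\p_y$. Integrate $L_+L_-f=\Box f$ along the characteristics,
moving away from the wall until the support is left. This gives
\[
|L_\pm f(t,y)|\le\alpha_\pm(y\pm t),\qquad\|\alpha_\pm\|_{L^1}\le\|\Box f\| .
\]
Hence \eqref{emb} holds without the factor $a$. Together with Landau's
inequality $\|h_y\|^2\lesssim\|h\|\,\|h_{yy}\|$, this proves the equivalence of
norms. Since $2Q(g,f)=L_+g\,L_-f+L_-g\,L_+f$, we also get
$\|Q(g,f)\|\lesssim\|\Box g\|\,\|\Box f\|$. If $a<1$, then $a=\sqrt{\tau/\e}$ and
$\|(f_{ty},f_{yy})\|\lesssim a\|f\|_W$. This bounds $f_t,f_y$ in
$L^1_tL^\infty_y$ and supplies the factor $a$ in \eqref{emb} and in the estimate
of $Q$.

A function $h(y)$ with values in a Banach space satisfies
$\|h'\|_{L^2}^2\le9\|h\|_{L^\infty}\|h''\|_{L^1}$. To see this, split the half
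line into intervals $J$ with $|J|\int_J\|h''\|=\|h\|_{L^\infty}$. On each of them
$\|h'\|\le3\|h\|_{L^\infty}/|J|$. Since
$\e\|g_{yy}\|_{L^1_yL^\infty_t}\le\|g\|_W$, it follows that
\[
\sqrt\e\,\|g_y\|_{L^2_yL^\infty_t}\lesssim\sqrt a\,\|g\|_W,\qquad
\sqrt\e\,\|f_{ty}\|_{L^2_yL^1_t}\lesssim\sqrt a\,\|f\|_W .
\]
Also $d\|f_t\|^2_{L^2_yL^1_t}\le\|df_t\|\,\|f_t\|_{L^\infty_yL^1_t}$. H\"older's
inequality now gives \eqref{null}, and the Leibniz rule gives \eqref{alg}.

Let $\chi_j(y)=\chi(y/\lambda-j)$ be a smooth partition of unity. Because
$\lambda\ge\tau$ and $\lambda^2\ge\e\tau$, we have
$\sum_j\|\chi_jf\|_{W_k}\lesssim\|f\|_{W_k}$ and
$\sup_j\|\chi_jf\|_W\lesssim\|f\|_\loc$. Applying the estimates to the cut off
functions proves their local versions. If $f|_{y=0}=0$, then
$\p_yI_+f=I_+f_y$ and $\p_y^2I_+f=I_+f_{yy}+e^{-\kappa y}f_y(t,0)$. The traces
$f_y(\cdot,0)$ and $\e f_{ty}(\cdot,0)$ are bounded in $L^1_t$ by $\|f\|_W$,
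which proves the last claim.
\end{proof}

Next we add regularity in time. Let $D_hf=f-f(\cdot-h)$, and put
\[
\varpi_k(h)=\max(1,\ell/h)^{5/8}\min(1,r/h)^{1/8},\qquad
|\mu|_k=\varpi_k(\tau)\|\mu\|+\sup_{0<h\le\tau}\varpi_k(h)\|D_h\mu\| .
\]
Then $\|D_h\mu\|\le2|\mu|_k/\varpi_k(|h|)$ for all $h$. Set
$|f|_{W_k}=|\bD_kf|_k$, and define $|f|_\loc$ from $\|f\|_\loc$ in the same way,
with the weight $\varpi_0$. Note that $r_0=\tau$. Since
$D_h(fg)=(D_hf)g+f(\cdot-h)D_hg$, the multilinear estimates of Lemma
\ref{lem:base} remain true when all norms carry the weight $\varpi_0$. Estimates
for linear operators that commute with time translations remain true with any
$\varpi_k$. Multiplication by a smooth cutoff in $t/\tau$ is bounded, because
$h\varpi_k(h)$ is increasing.

Finally, fix $K\geq1$. For a function on $(0,\infty)\times\Omega$ that vanishes
for $t\ge2T$, let
\[
\|f\|_{\cY^\theta_s}=\sum_k(1+\kappa/K)^s\sup_\tau\tau^{-\theta}|\psi_\tau\hat f(k)|_0 .
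\]
Replacing $|\cdot|_0$ by $|\cdot|_W$, $|\cdot|_\loc$, $|\cdot|_k$ or
$|\cdot|_{W_k}$ defines $\cW^\theta_s$, $\cW^\theta_{s,\loc}$, $\cY^\theta_{s,*}$
and $\cW^\theta_{s,*}$, respectively. The product estimates carry over to the
unstarred spaces. The exponents $\theta$ add, and the constants do not depend on
$s$ or $K$. We identify functions that agree for $t<T$ and use quotient norms.
This is legitimate because all the operators we apply in these spaces are causal.
A condition at $y=0$ is understood to hold for the extensions as well.
\emph{From now on $\theta=7/8$.}

\section{Linear Estimates}

Let $P^{-1}$ and $P_0^{-1}$ be the solution operators with zero initial and
Dirichlet data, and put $\cS=\cU P^{-1}\cV$ and $\cS_0=\cU P_0^{-1}\cV$. By (V1)
and (V2), $\cS N$ is divergence free, vanishes on the wall and satisfies
$\cV P\cS N=\cV N$. The same holds for $\cS_0$ and $P_0$.

\begin{lemma}\label{lem:lin}
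Uniformly in $\e$ and $T$,
\[
\|\cS N\|_{\cW^\theta_{s,*}}\lesssim\|N\|_{\cY^\theta_{s,*}},\qquad
\|\cS_0N\|_{\cW^\theta_s}\lesssim\|N\|_{\cY^\theta_s},\qquad
\|\nabla\cS_0N\|_{\cW^\theta_s}\lesssim\|\curl N\|_{\cY^\theta_s}.
\]
\end{lemma}

Let $E(t,y)$ be the forward fundamental solution of $P_0$ on the line, and let
$\phi_0$ be the odd extension of $\cV u_0$. The linear wave
\[
\Yl=\cU\Phi,\qquad\Phi=E*_y\phi_0,
\]
is divergence free, vanishes on the wall, has Cauchy data $(0,u_0)$, and solves
$\cV P_0\Yl=0$ for $t>0$. Until Section 6 we assume that
$\hat u_0(k)\in W^{1,1}(0,\infty)$. The jump at the wall is still allowed.

\begin{lemma}\label{lem:wave}
Let $s=m-5$ and assume \eqref{data}. If $K$ is large and then $T$ is small,
depending on $m,M,\delta$ and $c_0$, then
\[
\|(\Yl,\nabla\Yl)\|_{\cW^0_{s+3}}\le C,\qquad
\|(\Yl,\nabla\Yl)\|_{\cW^0_{s,\loc}}\lesssim c_0 .
\]
\end{lemma}

\subsection{Estimates on the whole line}
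Fix $k$ and $\tau$. We allow sources in $L^1(\R^2)+L^1(\R)\delta_0(y)$, with the
total variation norm. We claim that if $\mu$ is supported in $0\le t\le4\tau$ and
$f$ is the forward solution of $Pf=\mu$ on the line, then
\begin{equation}\label{maxreg}
|\psi_\tau f|_{W_k}\lesssim|\mu|_k .
\end{equation}
Rescale $(t,y)$ so that $\tau=1$. Then
\[
P=\p_t^2+b\p_t-(1+\nu\p_t)\p_y^2,\qquad \nu=\e/\tau,\quad b=\e\kappa^2\tau,
\]
and in the new units $d=1+b$ and $\ell=\min(1,\sqrt\nu)$. In this subsection
functions are multiplied by $e^{-t}$ before they are decomposed or measured. So
$\p_t$ has the symbol $z=1+i\sigma$, and $\p_t^{-1}$ and $L_\pm^{-1}$ are bounded.
Put
\[
\omega=\sqrt{\frac{z(z+b)}{1+\nu z}},\qquad p_1=\frac b{z+b},\qquad
p_2=\frac{\nu z}{1+\nu z}.
\]
Solving the equation in $y$ gives
\[
bf_t=p_1\frac\omega2e^{-\omega|y|}*_y\mu,\qquad
\nu f_{tyy}=p_2\Big(\frac\omega2e^{-\omega|y|}-\delta_0\Big)*_y\mu .
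\]

\emph{Dyadic blocks.} For $\sigma\ge0$,
\[
\tfrac\pi2-\arg\omega=\tfrac12\Big[\big(\tfrac\pi2-\arg z\big)
+\big(\tfrac\pi2-\arg(z+b)\big)+\arg(1+\nu z)\Big]\in\big(0,\tfrac\pi2\big].
\]
The three angles have sines $1/|z|$, $(1+b)/|z+b|$ and $\nu\sigma/|1+\nu z|$.
Therefore
\[
\operatorname{Re}\omega\approx\Gamma:=|\omega|\big(|z|^{-1}+|p_1|+|p_2|\big).
\]
Moreover $z\omega'=\omega-\frac12(p_1+p_2)\omega$ and $|zp_j'|\le|p_j|$. On a
block $|z|\approx n$, $n=1,2,4,\dots$, the function $\Gamma$ is comparable to a
constant, and
\[
\omega'=\frac\omega z+O\Big(\frac\Gamma n\Big),\qquad
\Big(\frac\omega z\Big)'=O\Big(\frac\Gamma{n^2}\Big),\qquad
\sigma\operatorname{Im}\frac\omega z
=\operatorname{Re}\frac\omega z-\operatorname{Re}\omega=O(\Gamma).
\]
Hence $\omega'=c+O(\Gamma/n)$ on the block, for some real constant $c$. Multiply
$p_j\omega e^{-\omega|y|}$ by a cutoff to the block and by $e^{ic\sigma|y|}$. The
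last factor is only a translation in time. The inequality
$\|\check h\|_{L^1}^2\lesssim\|h\|_{L^2}\|h'\|_{L^2}$ bounds the $L^1_t$ norm of
the resulting kernel by a multiple of
$|p_j\omega|(1+\Gamma|y|)e^{-c'\Gamma|y|}$, with $c'>0$ absolute. Its integral in
$y$ is $\lesssim|p_j\omega|/\Gamma\le\min(1,|p_jz|)$. The term $p_2\delta_0$ is
easier. Thus the Littlewood--Paley pieces in time satisfy
\begin{equation}\label{block}
\|b\p_tf_n\|\lesssim\|\mu_n\|,\qquad
\|\nu\p_t\p_y^2f_n\|\lesssim\min(1,\nu n^2)\|\mu_n\| .
\end{equation}

\emph{Summation.} Let $\mu^\flat=\sum_{1/r\le n\le1/\ell}\mu_n$. Then
\begin{equation}\label{LP}
|\mu|_k\approx\|\mu^\flat\|+\sup_n\varpi_k(1/n)\|\mu_n\| .
\end{equation}
For one direction, write each piece whose kernel has mean zero as an average of
differences $D_h\mu$. For the other, use
$\|D_h\mu_n\|\lesssim\min(1,nh)\|\mu_n\|$ and
$\|D_h\mu^\flat\|\lesssim\min(1,h/\ell)\|\mu^\flat\|$, and sum the geometric
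series in the ranges $n<1/r$ and $n>1/\ell$.

By \eqref{block} and \eqref{LP}, only $f^\flat$ remains to be estimated. Summing
\eqref{block} gives $\|\nu f^\flat_{tyy}\|\lesssim|\mu|_k$. If $r=\ell$ there is
at most one block. Otherwise $n\ge d$ in the sum, and
$\|b^2f_n\|\lesssim(b/n)\|\mu_n\|$ is summable. So the right side of
\[
\big(L_++\tfrac b2\big)\big(L_-+\tfrac b2\big)f^\flat
=\mu^\flat+\nu f^\flat_{tyy}+\tfrac{b^2}4f^\flat
\]
has norm $\lesssim|\mu|_k$. Each factor on the left has an inverse of norm at
most $2/(2+b)$. Adding the two resulting estimates bounds
$b\|(2\p_t+b)f^\flat\|$, and hence $\|bf^\flat_t\|$.

We have now bounded $bf_t$, $\nu f_{tyy}$ and $\Box f=\mu-bf_t+\nu f_{tyy}$. Since
$2f_t=(L_+^{-1}+L_-^{-1})\Box f$, we conclude that
\begin{equation}\label{maxreg2}
\big|(\Box f,\ \nu f_{tyy},\ df_t,\ \nu f_{yy},\ df)\big|_k\lesssim|\mu|_k .
\end{equation}
This part of the argument did not use the support of $\mu$. Multiplication by
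$\psi e^t$ gives \eqref{maxreg}.

\emph{The fundamental solution.} Take $k=0$ and $\mu=\delta_0(t)\delta_0(y)$. The
part of $\mu$ with $n\le1/\ell$ has bounded norm $|\cdot|_0$, so \eqref{maxreg2}
applies to it. For $n>1/\ell$, \eqref{block} and
$E_{tt}=\mu+E_{yy}+\nu E_{tyy}$ give
\[
\|\nu\p_y^2E_n\|\lesssim\frac1n,\qquad
\|\p_tE_n\|\lesssim\frac1n+\frac1{\nu n^2}\lesssim\frac1{n\ell}.
\]
Thus $|(E,E_t,\nu E_{yy})|_0\lesssim1$. Now
$P_0(\psi E)=2\psi'E_t+\psi''E-\nu\psi'E_{yy}$, so \eqref{maxreg} yields, in the
original variables,
\begin{equation}\label{fund}
|\psi_\tau E|_W\lesssim1 .
\end{equation}
By \eqref{block} and the formulas above it, the singular part of
$\bD_0(\psi_\tau E)$ is carried by $y=0$.

\subsection{Estimates in the half space}
\begin{proof}[Proof of Lemma \ref{lem:lin}]
We use odd reflection. By causality, $\psi_\tau P^{-1}\mu$ depends only on the
pieces $\psi_{\tau'}\mu$ with $\tau'\le2\tau$. The quantities $\ell/\tau$ and
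$r/\tau$ are nonincreasing in $\tau$. So the norm $|\cdot|_k$ at scale $\tau$ is
$\lesssim(\tau/\tau')^{3/4}$ times that at scale $\tau'$. Since $\theta>3/4$, we
can sum \eqref{maxreg} over $\tau'$. The operator $\cV$ is bounded on the source
spaces, and $\cU$ is bounded on the solution spaces by Lemma \ref{lem:base}. This
proves the first estimate. The case $b=0$ of \eqref{maxreg} gives the second.

The $y$ derivative of the odd extension of $\mu=\cV N$ is the even extension of
$\mu_y$ plus $2\mu(t,0)\delta_0(y)$. Also $\|\mu(\cdot,0)\|_{L^1}\le\|\mu_y\|$.
Therefore $\nabla P_0^{-1}\mu$ is controlled by $\nabla\mu$, which is controlled
by $\curl N$ by (V1). To conclude, use
$\p_y(\kappa I_+\phi_1)=\kappa\phi_1-\kappa I_+(\kappa\phi_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
By (V2), \eqref{fund} and Fubini's theorem, for each $k$,
\[
|\psi_\tau\Phi|_W\lesssim\|\hat u_0\|_{L^1},\qquad
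|\psi_\tau\Phi_y|_W\lesssim|\p_y\hat u_0|(\R),\qquad
|\psi_\tau\Phi_y|_\loc\lesssim\sup_{|J|\le\lambda}|\p_y\hat u_0|(J).
\]
The first assertion follows. Apart from $\Phi_y$, each term in
$(\Yl,\nabla\Yl)$ has its $y$ derivative bounded in $\cW^0_s$ by $C$. By
\eqref{locsmall} its local norm is at most $C\sqrt T$. Since
$(1+\kappa/K)^s\le1+s\langle k\rangle^s/K$, the total local norm is
$\lesssim c_0+sM/K+C\sqrt T$ as soon as $\sqrt{2T}\le\delta$.
\end{proof}

\section{Normal Derivative Estimates}

Let $\Pi$ be the projection on the frequencies $\kappa\le\e^{-1/2}$, and put
$\cM(Y)=P_0Y-\Pi\cR(Y)$. In this section we solve the problem with the viscous
term truncated in this way. We keep $s=m-5$, and we require $2T\le K^{-2}$.

\begin{lemma}\label{lem:app}
If $c_0$ is a small absolute constant, $K$ is large and $T$ is small, then for
every $\e\in(0,1]$ there is a solution $\bar Y$ of \eqref{con} with
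$\cV\big(\bar F^T\cM(\bar Y)\big)=0$. It satisfies
\begin{equation}\label{app}
\big\|(\bar Y-\Yl,\nabla(\bar Y-\Yl))\big\|_{\cW^\theta_s}\le1,\qquad
\|(\bar Y,\nabla\bar Y)\|_{\cW^0_{s,\loc}}\lesssim c_0 .
\end{equation}
The remainder $R=(1-\Pi)\cR(\bar Y)$ obeys
\begin{equation}\label{res}
\|(R,\nabla R)\|_{\cY^\theta_{s'}}\le C\e^{(s-s'-2)/2}\qquad(0\le s'\le s-2).
\end{equation}
\end{lemma}

\begin{proof}
Write $F^T\cM(Y)=P_0Y-N(Y)$, so that
\[
N(Y)=\Pi\cR(Y)-(\nabla Y)^T\cM(Y),\qquad
\curl N=\Pi\curl\cR-\sum_l\nabla\cM_l\times\nabla Y_l .
\]
By (V1)--(V3) it suffices to solve
\begin{equation}\label{fix}
Y=\Yl+X+\cS_0\big(N(Y)-P_0X\big),\qquad X=-\cB G(Y).
\end{equation}
We work in the ball given by the first bound in \eqref{app}, among functions that
vanish on the wall. For small $T$ the second bound holds throughout the ball.
Note that $G(Y)$ vanishes on the wall, since $\nabla'Y$ does. For $k\ne0$ we have
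$\kappa\ge1$ and $\p_yI_+G=G-\kappa I_+G$. For $k=0$ we use \eqref{piola}. By
Lemmas \ref{lem:base} and \ref{lem:lin}, the last two terms of the first equation
in \eqref{fix} are therefore controlled, in the norm of the ball, by
\begin{equation}\label{terms}
\|(N,\curl N)\|_{\cY^\theta_s}+\big\|\big(G,\ Y_3(A_{33}-1)\big)\big\|_{\cW^\theta_s}.
\end{equation}

\emph{Lipschitz estimate.} Let $f,g$ denote entries of $(Y,\nabla Y)$ and let $p$
denote monomials in $\nabla Y$. The functions $N$ and $\curl N$ are sums of terms
\[
gP_0f,\qquad \e\Pi\p^\alpha(pf_t),\qquad g\,\e\Pi\p^\alpha(pf_t),\qquad
1\le|\alpha|\le2,
\]
where $\p^\alpha$ is a spatial derivative. On the range of $\Pi$ we have
$\kappa\le(\e\tau)^{-1/2}$. So \eqref{emb} and \eqref{alg} apply to all these
terms, and also to $G$ and $Y_3(A_{33}-1)$. The only linear terms come from
$\e\Pi\Delta'Y_t$, and they have operator norm $\lesssim T$. In the other terms we
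measure the difference of two elements of the ball in $\cW^\theta_s$, and the
remaining factors in $\cW^0_{s,\loc}$. The Lipschitz constant of \eqref{fix} is
thus $\lesssim c_0+T$, which we can make less than $\frac12$.

\emph{The source.} We claim that at $Y=\Yl$ each expression in \eqref{terms} has
size at most $C\tau$ on the time window $\tau$. For the linear terms this is
clear. Every nonlinear term carries the factor $a$ from Lemma \ref{lem:base}, and
has at least one of the following properties.
\begin{itemize}
\item It has a factor $f$ or $g$, or a factor of $p$, equal to an entry of $\Yl$
or $\nabla'\Yl$. By \eqref{locsmall} this factor has local norm at most
$C\lambda$.
\item It contains $\e\p^\alpha$ with at most one $\p_y$. By \eqref{alg} this
gains $\sqrt{\e\tau}\le\lambda$, at the cost of at most two tangential derivatives
of $\Yl$.
\end{itemize}
Indeed, $\e\p_y^2$ occurs in $\nabla\cR$ only in
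$\e\p_y^2\big((\gamma^{3j}-\delta_{3j})\p_jY_t\big)$, which contains $\nabla'Y$
for each $j$. Each product in $\nabla\cM_l\times\nabla Y_l$ contains a tangential
derivative. The term $(\nabla Y)^TP_0Y$ contains $Y$ itself, and $G$ and
$A_{33}-1$ contain $\nabla'Y$. Since $a\lambda=\tau$, the claim follows. So
\eqref{terms} is at most $CT^{1/8}$ at $\Yl$, and \eqref{fix} is a contraction of
the ball for small $T$.

Without $\Pi$, the same estimates hold with a loss of two tangential derivatives.
Thus $(\cR,\nabla\cR)(\bar Y)$ is bounded in $\cY^\theta_{s-2}$, which gives
\eqref{res}.
\end{proof}

We next compare two such solutions at a lower level of regularity.

\begin{lemma}\label{lem:stab}
Let $\bar Y_1,\bar Y_2$ correspond to $(\e_1,u_{0,1})$ and $(\e_2,u_{0,2})$. Put
$w=\bar Y_1-\bar Y_2$ and $\beta=\sum_k\|\hat u_{0,1}-\hat u_{0,2}\|_{L^1}$. If
$c_0$ is small, then
\[
\sum_k\Big(\|\hat w(t)\|_{L^\infty}+\|(\hat w_t,\hat w_y)(t)\|_{L^1}\Big)
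\le C\Big(\beta+\sqrt{t(\beta+\e_1+\e_2)}\Big).
\]
\end{lemma}

\begin{proof}
In this proof we use the norms with $\e=0$ and $s=0$. They involve no regularity
in time, and they are dominated by the norms for any $\e>0$. Lemma
\ref{lem:base} holds for them. By d'Alembert's formula,
$\cS^\circ=\cU\Box^{-1}\cV$ maps $\cY^{1/2}$ to $\cW^{1/2}$.

Let $Y^\circ_i$ be the linear wave for $\e=0$, and let
$V_i=\e_i\p_t\p_y^2\bar Y_i+\Pi\cR(\bar Y_i)$. By \eqref{alg} and \eqref{app},
$\|\bar F_i^TV_i\|_{\cY^{1/2}}\le C\sqrt{\e_i}$. By (V2), applied to
$\bar Y_i-X_i$, and by uniqueness for the wave equation,
\[
\bar Y_i=Y_i^\circ+X_i+\cS^\circ\big(\bar F_i^TV_i-(\nabla\bar Y_i)^T\Box\bar Y_i-\Box X_i\big).
\]
The proof of Lemma \ref{lem:app} shows that $X_i\in\cW^{1/2}$ and
$(\nabla\bar Y_i)^T\Box\bar Y_i\in\cY^{1/2}$. So $w=w^\circ+w'$, where
$w^\circ=Y_1^\circ-Y_2^\circ$ and $w'\in\cW^{1/2}$.

By \eqref{piola},
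\[
X_1-X_2=-\cB\dv H,\qquad
H=\int_0^1\big(A(\bar Y_2+\vartheta w)-I\big)w\,d\vartheta .
\]
By (V3) this is controlled by $H$ in $\cW^{1/2}$. Modulo a gradient, which $\cV$
annihilates, the difference of the terms $(\nabla\bar Y_i)^T\Box\bar Y_i$ is
\[
(\nabla\bar Y_2)^T\Box w-(\Box\nabla\bar Y_1)^Tw .
\]
This expression and $H$ are linear in $w$, with coefficients of local norm
$\lesssim c_0$. So $w'$ contributes $\lesssim c_0\|w'\|_{\cW^{1/2}}$, which can be
absorbed. By d'Alembert's formula, $\|w^\circ\|_{\cW^0}\lesssim\beta$ and
$\|w^\circ\|_{\cW^1_\loc}\le C$. The contribution of $w^\circ$ is thus at most
$C\beta$ with time exponent $0$, and at most $C$ with time exponent $1$. It is
therefore at most $C\sqrt\beta$ with exponent $\frac12$. Hence
$\|w'\|_{\cW^{1/2}}\le C\sqrt{\beta+\e_1+\e_2}$, and \eqref{emb} concludes the
proof.
\end{proof}

\section{High Frequency Estimates}

We now remove the truncation. Define $\cZ^\theta_s$ like $\cY^\theta_s$, using the
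norm $|(f_{tt},f_{tyy},\langle k\rangle^2f_t)|_0$, for functions that vanish on
the wall.

\begin{lemma}\label{lem:exact}
There is an absolute constant $m_0$ such that, for $s'=m-m_0\ge0$ and small $c_0$
and $\e$, there is $\zeta$ with $\|\zeta\|_{\cZ^\theta_{s'}}\le\e^4$ for which
$Y=\bar Y+\zeta$ satisfies \eqref{con} and $\cV\cE(Y)=0$. Moreover,
$\|(\zeta_t,\zeta_y)(t)\|_{s'}\le C\e$ for $t\le T$.
\end{lemma}

\subsection{Products}
\begin{lemma}\label{lem:prod}
For functions of $(t,y)$ supported in a time interval of length $O(\tau)$,
\begin{gather}
|g\mu|_k\lesssim|g|_\loc|\mu|_k,\label{mult}\\
|Q(g,f)|_k+\e|g_yf_{ty}|_k+\sqrt{\e d}\,|g_yf_t|_k+\e|g_{yy}f_t|_k
\lesssim|g|_\loc|f|_{W_k}.\label{null2}
\end{gather}
\end{lemma}

\begin{proof}
Normalize $|g|_\loc=|\mu|_k=|f|_{W_k}=1$. If $\tau\le\e$, then $r=\tau$ and
$|\cdot|_k=|\cdot|_0$, so Lemma \ref{lem:base} applies. Suppose that $\tau>\e$.
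Then $\e\le\ell=\sqrt{\e\tau}\le r$.

Let $\Lambda_\rho$ be a mollifier in time at scale $\rho$, with compactly
supported kernel. For $\rho=r,2r,4r,\dots$ put
$\mu_\rho=(\Lambda_\rho-\Lambda_{2\rho})\mu$. Then
$\Lambda_r\mu=\sum_\rho\mu_\rho$, and for each fixed $i$,
\begin{equation}\label{pieces}
|\mu-\Lambda_r\mu|_0\lesssim1,\qquad
\|\p_t^i\mu_\rho\|\lesssim\rho^{-i}(\rho/r)^{1/8}.
\end{equation}

For \eqref{mult} only the term $(D_hg)\mu$ needs an argument. By \eqref{emb},
$\|D_hg\|_{L^\infty}\lesssim1/\varpi_0(h)$, which handles $\mu-\Lambda_r\mu$. Also
$\|D_hg\|_{L^\infty_yL^1_t}\lesssim h$ and
$\|\mu_\rho\|_{L^1_yL^\infty_t}\le\|\p_t\mu_\rho\|$. Hence
\[
\|(D_hg)\Lambda_r\mu\|\lesssim\sum_\rho\min(1,h/\rho)(\rho/r)^{1/8}
\lesssim1/\varpi_k(h).
\]

We prove \eqref{null2} with the larger norm $|\cdot|_0$ on the left. For
$f-\Lambda_rf$ it follows from \eqref{null} and \eqref{pieces}. Put
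$v_\rho=\p_tf_\rho$ and $\alpha=(\rho/r)^{1/8}$. We have $d\rho\ge\rho/r\ge1$.
Applying \eqref{pieces} to $df_t$ and to $\Box f$ gives
\[
\|\p_t^iv_\rho\|\lesssim\frac\alpha{d\rho^i},\qquad
\|\p_y^2v_\rho\|=\|\p_t^2v_\rho-\p_t\Box f_\rho\|\lesssim\frac\alpha\rho .
\]
By Landau's inequality, $\|\p_yv_\rho\|\lesssim\alpha(d\rho)^{-1/2}$. Each further
time derivative costs $1/\rho$. Since $\sqrt{\e/d}\le\ell$ and $\e\le r$, we obtain
\[
\big\|(\p_t,\ \p_y,\ \sqrt{\e d}\,\p_t,\ \e\p_t\p_y)v_\rho\big\|
\lesssim(\rho/r)^{1/8-1/2}.
\]
This is summable in $\rho$. So $v=\p_t\Lambda_rf$ satisfies
\[
\big|(v_t,\ v_y,\ \sqrt{\e d}\,v_t,\ \e v_{ty})\big|_0\lesssim1 .
\]
In the first three terms of \eqref{null2}, with $\Lambda_rf$ in place of $f$, we
put $g_t,g_y$ in $L^\infty_yL^1_t$. The other factor goes in $L^1_yL^\infty_t$,
where it is bounded by the $L^1$ norm of its time derivative. In the last term we
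use $\e g_{yy}\in L^1_yL^\infty_t$ on each strip of width $\lambda$, together with
\[
\sum_j\|\chi_jv\|_{L^\infty_yL^1_t}\lesssim\|v_y\|+\lambda^{-1}\|v\|
\lesssim\|v_y\|+\|v_t\| .
\]
The same inequalities apply to the time differences.
\end{proof}

\subsection{The linearized operator}
Bars denote quantities evaluated at $\bar Y$. Let $\dv\xi=0$, and consider the
variation $\bar F\xi=\xi\cdot\nabla\bar\eta$. The operator
$\dv(\gamma\nabla\,\cdot\,)$ is covariant under volume preserving changes of the
labels, and $\p_t(\bar F\xi)=\xi\cdot\nabla\bar\eta_t+\bar F\xi_t$. So the
variation of $\cM^*=\Box Y-\e\dv(\gamma\nabla Y_t)$ is
\[
\xi\cdot\nabla\bar\cM^*+\bar F\Box\xi+2Q(\bar F,\xi)
-\e\dv\big(\bar\gamma\nabla(\bar F\xi_t)\big).
\]
Since $\cE=F^T\cM^*$, we find
\begin{gather}
D\cE(\bar Y)[\bar F\xi]=\nabla(\xi\cdot\bar\cE)+\cL\xi,\label{linid}\\
\cL\xi=\bar F^T\Big(\bar F\Box\xi+2Q(\bar F,\xi)
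-\e\dv\big(\bar\gamma\nabla(\bar F\xi_t)\big)\Big)+\curl\bar\cE\times\xi .\notag
\end{gather}
This is a computation for smooth functions, and it extends to ours by
mollification. The point is that $\xi$ appears undifferentiated only in the last
term, whose coefficient is very small. Indeed, Lemma \ref{lem:app} gives
\[
\cV\bar\cE=-\cV(\bar F^TR),\qquad
\curl\bar\cE=-\sum_l\nabla R_l\times\nabla\bar\eta_l .
\]

We claim that, if $s-s'\ge8$ and $\e$ is small,
\begin{equation}\label{pert}
\|(\cL-P)\xi\|_{\cY^\theta_{s',*}}\lesssim c_0\|\xi\|_{\cW^\theta_{s',*}}.
\end{equation}
We will use the comparison
\begin{equation}\label{comp}
|\mu|_k\le|\mu|_0\le(\tau/\ell)^{1/8}|\mu|_k\le\e^{-1}|\mu|_k .
\end{equation}
The last term of $\cL$ is harmless by \eqref{res} and \eqref{comp}.

Expand the other terms by the Leibniz rule. Let $k'$ be the frequency of $\xi$,
let $k_i$ be the frequencies of the entries of $\nabla\bar Y$, and put $d=d_{k'}$.
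A tangential derivative costs at most $\sqrt{d/\e}$ when it falls on $\xi$. It
costs at most $\sqrt{d/\e}\,|k_i|/K$ when it falls on a coefficient, because
$\e\tau\le K^{-2}$. Every term of $\cL-P$ thus becomes a product of entries of
$\nabla\bar Y$ with a component of $\bD_{k'}\xi$, or with one of the expressions
in \eqref{null2}, or with $\e g_y\tilde g_y\xi_t$. The last case reduces to the
others, since
$2g_y\tilde g_y=(g\tilde g)_{yy}-g\tilde g_{yy}-\tilde gg_{yy}$. Each term
contains at least one entry of $\nabla\bar Y$. So Lemma \ref{lem:prod} bounds it
in $|\cdot|_{k'}$ with a factor $c_0$.

It remains to pass to the output frequency $k=k'+\sum k_i$. We have
$d_{k'}\le2(1+\e\tau|k-k'|^2)d_k$, and hence
$|\mu|_k\lesssim\prod_i(1+|k_i|/K)\,|\mu|_{k'}$. Since $s\ge s'+3$, the
convolution sums are controlled by \eqref{app}. This proves \eqref{pert}.

By Lemma \ref{lem:lin} and \eqref{pert}, for small $c_0$ the operator
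\[
\mathcal T=\big(1+\cS(\cL-P)\big)^{-1}\cS:\ \cY^\theta_{s',*}\to\cW^\theta_{s',*}
\]
is uniformly bounded. The field $\mathcal TN$ lies in the range of $\cS$, so it is
divergence free and vanishes on the wall. By \eqref{linid} and \eqref{piola},
\begin{equation}\label{inv}
\cV D\cE(\bar Y)[\bar F\mathcal TN]=\cV N,\qquad
(\dv+DG(\bar Y))[\bar F\xi]=\dv\xi\quad\text{for all }\xi .
\end{equation}

\subsection{The nonlinear correction}
\begin{proof}[Proof of Lemma \ref{lem:exact}]
From now on we may lose fixed powers of $\e$. On a time window, the $\cZ$ norm of
$f$ controls
\[
\nabla f\in L^\infty,\qquad (f_t,\nabla^2f)\in L^1_yL^\infty_t,\qquad
\nabla f_t\in L^\infty_yL^1_t,\qquad (f_{tt},\nabla^2f_t)\in L^1 .
\]
By H\"older's inequality, $\cE$ is therefore a bounded polynomial map from $\cZ$
to $\cY$, with additive time exponents. Likewise $\cB G$ is a bounded polynomial
map from $\cZ$ to $\cZ$. Indeed $\nabla^2\cB G_t$ is controlled by $\nabla G_t$,
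and $(\cB G)_t$ and $(\cB G)_{tt}$ are estimated by (V3) from
$G_t=\dv((A-I)Y_t)$.

By \eqref{app} and $\Yl_{tt}=\cU(\Phi_{yy}+\e\Phi_{tyy})$,
\begin{equation}\label{Zbound}
\|\bar Y\|_{\cZ^{1/2}_{s-2}}\le C\e^{-1}.
\end{equation}
By \eqref{alg} and \eqref{emb}, multiplication by $\bar F$ has norm at most
$C\e^{-1}$ on $\cZ^\theta_{s'}$. By \eqref{comp},
$\mathcal T:\cY^\theta_{s'}\to\cZ^\theta_{s'}$ has norm at most $C\e^{-2}$.

Let $\cE_2(\zeta)$ and $G_2(\zeta)$ be the parts of $\cE(\bar Y+\zeta)$ and
$G(\bar Y+\zeta)$ of degree at least two in $\zeta$. Define
\[
\Psi(\zeta)=\zeta_1+\bar F\mathcal T\Big(\bar F^TR-\cE_2(\zeta)-D\cE(\bar Y)\zeta_1\Big),
\qquad \zeta_1=-\bar F\cB G_2(\zeta).
\]
By \eqref{inv} and (V3), a fixed point of $\Psi$ solves the constraint and
$\cV\cE(\bar Y+\zeta)=0$. The bounds above and \eqref{res} provide an absolute
integer $n_0\ge2$ with the following properties. First,
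$\|\Psi(0)\|\le C\e^{(s-s'-2)/2-n_0}$. Second, $\Psi$ has Lipschitz constant
$C\e^{-n_0}\varrho$ on the ball of radius $\varrho\le1$ in $\cZ^\theta_{s'}$.
Choose $s-s'=4n_0+8$, which defines $m_0$, and take $\varrho=\e^{n_0+2}$. For
small $\e$, $\Psi$ is a contraction of this ball.

In the last assertion only the bound of $\zeta_{ty}$ in $L^\infty_tL^1_y$ is not
immediate. Let $f=\psi_\tau\hat\zeta(k)$ have window norm $1$. For $\rho\le\ell$,
Landau's inequality gives
\[
\|\p_t^2\p_yf_\rho\|\lesssim\|\p_t^2f_\rho\|^{1/2}\|\p_t^2\p_y^2f_\rho\|^{1/2}
\lesssim\rho^{-1/2}(\rho/\ell)^{5/8}.
\]
In the same way $\|\p_t^2\p_y\Lambda_\ell f\|\lesssim\ell^{-1/2}$. Summing over
dyadic $\rho\le\ell$ gives
$\|f_{ty}\|_{L^\infty_tL^1_y}\lesssim\ell^{-1/2}\le\e^{-1/4}\tau^{-1/2}$. This
suffices because $\theta>\frac12$.
\end{proof}

\section{The Proof of Theorems \ref{Th1} and \ref{Th2}}

\begin{proof}[Proof of Theorem \ref{Th1}]
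Suppose first that $\hat u_0(k)\in W^{1,1}(0,\infty)$, and let $Y=\bar Y+\zeta$.
For small $c_0$ and $\e$ we have $|\nabla Y|\le\frac12$. So $\eta=x+Y$ is a volume
preserving bi-Lipschitz map of $\Omega$ onto itself, and $u=Y_t\circ\eta^{-1}$,
$B=\eta_y\circ\eta^{-1}$ solve \eqref{mhd}--\eqref{bc}.

The estimate \eqref{bv} follows from \eqref{emb}, applied to $\bar Y$ and
$\bar Y_y$, and from Lemma \ref{lem:exact}. The same bounds control $Y_{ty}$ in
$L^\infty_yL^1_t$ on each time window, after summation in $k$. Integration from
the wall gives \eqref{wall}. We also have
\begin{equation}\label{second}
\|\nabla^2Y_t\|_{L^1((0,T)\times\Omega)}+\|\nabla Y_t\|_{L^1_tL^\infty}\le C\e^{-1/2}.
\end{equation}

To see that the solution is strong, it remains to bound $Y_{yy}$ for fixed $\e$.
Recall that $s'\ge2$. By \eqref{Zbound}, $\cE(Y)=-\nabla q$ belongs to
$\cY^{1/2}_{s'}$, so that $\nabla'q\in L^1_tL^\infty$. Put
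$\Xi_j=\p_j\eta\cdot Y_{yy}$ for $j=1,2$. Differentiating
$(\p_1\eta\times\p_2\eta)\cdot\eta_y=1$ in $y$ shows that
$|Y_{yy}|\le C(1+|\Xi|)$. The tangential components of $\cE(Y)=-\nabla q$ then give
\[
\big|\p_t\big(\e\gamma^{33}\Xi_j-\p_j\eta\cdot Y_t\big)\big|\le h(t)(1+|\Xi|),
\qquad h\in L^1(0,T).
\]
Since $\Xi|_{t=0}=0$, Gronwall's lemma bounds $Y_{yy}$, and hence $\nabla B$, by a
constant depending only on $\e,m,M,\delta$. Strong solutions are unique by the
usual $L^2$ estimate for a difference.

For general $u_0$, mollify its zero extension in $y$ with a kernel supported in
$y>0$. This preserves the divergence condition and \eqref{data}. For fixed $\e$
all the bounds above are uniform in the mollification, so a subsequence converges
to a solution with the same bounds. The bound on $\nabla Y_t$ in $L^1_tL^\infty$
survives, because the time regularity in \eqref{Zbound} rules out concentration
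in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Lemma \ref{lem:exact}, the estimate of Lemma \ref{lem:stab} holds for the exact
solutions. By approximation it holds for all data satisfying \eqref{data}. The
maps between $\eta_1$ and $\eta_2$ on the line segment joining them are uniformly
bi-Lipschitz. Therefore
\[
\|u_1-u_2\|_{L^1}\le\|\p_t(Y_1-Y_2)\|_{L^1}+C\|Y_1-Y_2\|_{L^\infty}\|u_2\|_{BV},
\]
and similarly for $B$. So $(u^\e,B^\e-e_3)$ is a Cauchy family in
$C([0,T];L^1)$, its limit depends only on $u_0$, and \eqref{rate} holds. The
family is bounded in $L^\infty$. Hence the limit is a weak solution of the ideal
system, and it inherits \eqref{bv} and \eqref{wall}.

Now let $u_0^\e=u_0$ have coefficients in $W^{1,1}(0,\infty)$. As $\e\to0$, $\Yl$
converges in distributions to $Y^\circ$, where
\[
Y^\circ_t=\tfrac12\,\cU\big(\phi_0(y+t)+\phi_0(y-t)\big).
\]
By (V2), $Y^\circ_t$ jumps by $u_0(x',0)$ across $y=t$. By \eqref{app} and
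\eqref{emb}, the limit $Y$ satisfies $\|(Y_t-Y^\circ_t)(t)\|_0\le Ct^{7/8}$. This
proves the statement about the jump.

Suppose finally that $u_0|_{y=0}\not\equiv0$. For small $t$, the velocity $u(t)$
then has a nonzero jump on a part of positive measure of the Lipschitz graph
$\eta(t,\{y=t\})$. Let $\Delta_h^2$ be the second difference in $y$. By Fatou's
lemma, $\|\Delta_h^2u\|_{L^1((0,T)\times\Omega)}\ge ch$ for some $c>0$ and all
small $h$. On the other hand, \eqref{bv} and \eqref{second} give
$\|\nabla^2u^\e\|_{L^1((0,T)\times\Omega)}\le C\e^{-1/2}$. Hence
\[
4\|u^\e-u\|_{L^1((0,T)\times\Omega)}\ge ch-Ch^2\e^{-1/2}.
\]
The choice $h=c\sqrt\e/(2C)$ proves \eqref{lower}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes
quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential
Equations 14 (1989), 173--230.
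\bibitem{ACS} A. Argenziano, M. Cannone, M. Sammartino, Navier--Stokes equations
in the half space with non compatible data, J. Math. Fluid Mech. 26 (2024).
\bibitem{BSS} C. Bardos, C. Sulem, P.-L. Sulem, Longtime dynamics of a conductive
fluid in the presence of a strong magnetic field, Trans. Amer. Math. Soc. 305
(1988), 175--191.
\bibitem{BB} S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear
hyperbolic systems, Ann. of Math. 161 (2005), 223--342.
\bibitem{CLX1} X. Cui, S. Li, F. Xie, Uniform regularity estimates and inviscid
limit for the compressible non-resistive magnetohydrodynamics system,
arXiv:2108.12969.
\bibitem{CLX2} X. Cui, S. Li, F. Xie, Vanishing viscosity limit for compressible
magnetohydrodynamics equations with transverse background magnetic field,
arXiv:2209.10779.
\bibitem{DG} G. Da Prato, P. Grisvard, Sommes d'op\'erateurs lin\'eaires et
\'equations diff\'erentielles op\'erationnelles, J. Math. Pures Appl. 54 (1975),
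305--387.
\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa, N. Masmoudi, Gevrey stability of
Prandtl expansions for 2-dimensional Navier--Stokes flows, Duke Math. J. 167
(2018), 2531--2631.
\bibitem{Gi} M. Giardi, Ideal MHD below the classical well-posedness threshold,
arXiv:2609.01093.
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl
equations, Comm. Pure Appl. Math. 53 (2000), 1067--1091.
\bibitem{GN} E. Grenier, T. Nguyen, $L^\infty$ instability of Prandtl layers,
Ann. PDE 5 (2019).
\bibitem{GWX} X. Gu, D. Wang, F. Xie, Vanishing viscosity limits of compressible
viscoelastic equations in half space, arXiv:2307.08248.
\bibitem{Gu} O. Gu\`es, Perturbations visqueuses de probl\`emes mixtes
hyperboliques et couches limites, Ann. Inst. Fourier 45 (1995), 973--1006.
\bibitem{LXY1} C.-J. Liu, F. Xie, T. Yang, Justification of Prandtl ansatz for
MHD boundary layer, SIAM J. Math. Anal. 51 (2019), 2748--2791.
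\bibitem{LXY2} C.-J. Liu, F. Xie, T. Yang, Uniform regularity and vanishing
viscosity limit for the incompressible non-resistive MHD system with TMF,
Commun. Pure Appl. Anal. 20 (2021), 2725--2750.
\bibitem{Ma} Y. Maekawa, On the inviscid limit problem of the vorticity equations
for viscous incompressible flows in the half-plane, Comm. Pure Appl. Math. 67
(2014), 1045--1128.
\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity for the Navier--Stokes
equation with Navier boundary condition, Arch. Ration. Mech. Anal. 203 (2012),
529--575.
\bibitem{SC} M. Sammartino, R. Caflisch, Zero viscosity limit for analytic
solutions of the Navier--Stokes equation on a half-space I, II, Comm. Math. Phys.
192 (1998), 433--491.
\bibitem{U} S. Ukai, A solution formula for the Stokes equation in $\R^n_+$,
Comm. Pure Appl. Math. 40 (1987), 611--621.
\bibitem{WX} Y. Wang, Z. Xin, Existence of multi-dimensional contact
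discontinuities for the ideal compressible magnetohydrodynamics, Comm. Pure Appl.
Math. 77 (2024), 583--629.
\end{thebibliography}

\end{document}
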